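# Heat transport in overdamped nonlinear quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading quantum correction to the stationary heat currents in an overdamped network of inductors and Josephson junctions attached to any number of Ohmic resistors. The Josephson energies and the temperature differences are arbitrary, and the potential may have many wells. Each current is the sum of a classical current, evaluated with renormalized Josephson energies, and an explicit term governed by the mean squares of the mixed second derivatives of the potential. We prove that the remainder is of order $\hbar^2$, with a constant independent of the capacitances. At intermediate temperatures the explicit term is of order $\hbar$ and logarithmic in the temperature ratios. This extends to nonlinear networks a law known for two identical harmonic oscillators. For an rf SQUID between two resistors we obtain both contributions in closed form.

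## I. Introduction

Strong friction simplifies a Brownian system, because the momenta relax almost at once and only the positions have to be followed. In a circuit these roles are played by charges and fluxes. The resulting Smoluchowski dynamics applies to anharmonic as well as harmonic potentials, and it allows each coordinate to have its own temperature.

The quantum theory is less complete. The quantum Smoluchowski equation [1,2] covers anharmonic potentials, but assumes a single temperature. For several temperatures, exact heat currents are available in linear networks [3,4]. Kadijani, Schmidt, Esposito and Freitas [5] evaluated them for two identical, magnetically coupled, overdamped RLC circuits. They found a correction proportional to $\hbar\log(T_2/T_1)$, which persists when the thermal frequencies far exceed the relaxation rate of the fluxes. Their derivation uses a transmission function and therefore requires linearity.

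Heat transport through nonlinear elements has been studied by replacing junctions with effective inductors [6,7], by expanding in the nonlinearity [8,9], in two-level models [10], and numerically [11]. Yamamoto, Glazman and Houzet [12] related the heat current across one junction exactly to its admittance, which they evaluated in scaling regimes and at a solvable point. To our knowledge, the leading quantum correction has not been determined for a strongly nonlinear network far from equilibrium.

Here we determine it for networks of inductors and inductively shunted junctions. At intermediate temperatures, the correction to the heat current leaving resistor $i$ is

$$
\dot Q_i^{\rm q}\simeq\frac{\hbar}{\pi}\sum_j R_iR_j\,\big\langle(\partial_i\partial_j\tilde U)^2\big\rangle_{\rm cl}\,\log\frac{T_j}{T_i}.\tag{1}
$$

Here $\tilde U$ is the potential with renormalized Josephson energies, and the average is taken in the classical nonequilibrium steady state. We also obtain the full crossover to high temperatures and prove a bound on the remainder. The method treats quantum fluctuations as a perturbation of the nonlinear classical dynamics, so neither the nonlinearity nor the thermal bias has to be small.

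Section II defines the circuit and gives an exact expression for the heat currents. Section III separates their classical and quantum parts. Section IV contains the main result, Eqs. (23) and (24), followed by its limits and an example. The supporting identities and estimates are proved in the appendices.

## II. The model and its heat currents

We set $k_B=1$. Node $i=1,\dots,N$ has flux $\phi_i$ and is grounded through a capacitor $C_i$ in parallel with a resistor $R_i$ at temperature $T_i>0$. We write $\gamma_i=1/(R_iC_i)$ and $\tau=\max_i\gamma_i^{-1}$. Symbols such as $R$, $C$ and $\gamma$ without an index denote diagonal matrices. The inductive energy is

$$
U(\phi)=\tfrac12\phi^TK\phi+W(\phi),\qquad W(\phi)=-\sum_aE_a\cos(k_a\cdot\phi+\theta_a),\tag{2}
$$

where the sum is finite and $K$ is symmetric and positive semidefinite.

We assume that each $k_a$ lies in the range of $K$, so that changing a junction phase costs inductive energy. This is automatic when $K$ is invertible. Let $\Pi$ be the orthogonal projector onto that range. Then $U$ depends only on $\Pi\phi$.

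For Ohmic Caldeira–Leggett baths, the fluxes obey the quantum Langevin equations [13]

$$
C_i\ddot\phi_i+\dot\phi_i/R_i+I_i=\xi_i,\qquad I_i=\partial_iU(\phi),\tag{3}
$$

with Gaussian operator noise

$$
\langle\xi_i(t)\xi_j(0)\rangle=\frac{\delta_{ij}}{R_i}\int\frac{d\omega}{2\pi}\,\hbar\omega\Big[\coth\frac{\hbar\omega}{2T_i}+1\Big]e^{-i\omega t}.\tag{4}
$$

As in Ref. [14], we start from the stationary linear circuit and switch on the bounded perturbation $W$ at a time $t_0$. The heat current from bath $i$ is the power delivered to the inductive network at node $i$:

$$
\dot Q_i=\lim_{t_0\to-\infty}\langle\dot\phi_i\circ I_i\rangle,\qquad A\circ B=\tfrac12(AB+BA).\tag{5}
$$

The expectation is defined by using a backward difference quotient for $\dot\phi_i$ and letting its step tend to zero.

Two functions characterize an isolated RC element. One is its step response $g_i$. The other is the covariance $c_i(t)$ of its flux fluctuations in excess of the classical ones, with Fourier transform $\hat c_i$:

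$$
g_i(s)=R_i(1-e^{-\gamma_is}),\qquad
\hat c_i(\omega)=R_i\,\frac{\hbar\omega\coth(\hbar\omega/2T_i)-2T_i}{\omega^2(1+\omega^2/\gamma_i^2)}.\tag{6}
$$

With $\nu_i=2\pi T_i/\hbar$, the Matsubara expansion of the hyperbolic cotangent gives the convolution

$$
c_i=R_i\,p_i*b_i,\qquad p_i(t)=\frac{\gamma_i}{2}e^{-\gamma_i|t|},\qquad b_i(t)=-\frac{\hbar}{\pi}\log\big(1-e^{-\nu_i|t|}\big).\tag{7}
$$

The excess variance is the parameter of the quantum Smoluchowski theory [1,2],

$$
\lambda_i=c_i(0)=\frac{\hbar R_i}{\pi}\big[\psi(1+\gamma_i/\nu_i)-\psi(1)\big],\tag{8}
$$

where $\psi$ is the digamma function. By Eq. (7), $c_i$ is even, positive, continuously differentiable, and decreasing for positive times. Hence

$$
s\,c_i(s)\le\int_0^\infty c_i\,dt=\int_0^\infty t\,|\dot c_i|\,dt=\frac{\hbar^2R_i}{12T_i}.\tag{9}
$$

Appendix A derives the exact formula

$$
\dot Q_i=R_iT_i\langle\partial_i^2U\rangle-\int_0^\infty ds\,\Big[\dot g_i\,S_i+\big(R_iT_ie^{-\gamma_is}+\dot c_i\big)\rho_i\Big],\tag{10}
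$$

in terms of the stationary correlation and response functions

$$
S_i(s)=\langle I_i(s)\circ I_i(0)\rangle,\qquad \rho_i(s)=\frac i\hbar\langle[I_i(s),I_i(0)]\rangle.\tag{11}
$$

Identities of this type are well known [15]. The difficulty lies in evaluating $S_i$ and $\rho_i$.

To specify the regime, we choose units of flux, energy and resistance typical of the circuit, and hold $U$, $R_i$ and $T_i$ fixed. Then $\hbar$ is a pure number, of the order of the flux relaxation rate divided by the thermal frequency. If the flux unit is the reduced flux quantum and the resistance unit is $R_0$, this number is $2\pi R_0/R_Q$, with $R_Q=h/4e^2$. We assume

$$
\hbar\le\delta,\qquad \tau\le\delta,\qquad \max_i\lambda_i\le\delta,\tag{12}
$$

where $\delta>0$ is small and depends only on $U$, $R_i$ and $T_i$. Constants implied by $O(\cdot)$ and $\lesssim$ never depend on $\hbar$ or on the capacitances.

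Since $\lambda_i$ grows only logarithmically with $\gamma_i$, Eq. (12) allows capacitances exponentially small in $1/\hbar$. It covers the high temperatures ($T\gg\hbar\gamma$) and the intermediate temperatures ($T\ll\hbar\gamma$) of Ref. [5], and everything between them.

## III. Classical and quantum parts of the heat current

Let $\eta$ be a centered Gaussian process with independent components of covariances $c_i$. Averaging $U(y+\eta_0)$ over $\eta_0$ gives, up to a constant, the potential $\tilde U=\frac12y^TKy+\tilde W$ with Josephson energies

$$
\tilde E_a=E_a\,e^{-k_a^T\lambda k_a/2}.\tag{13}
$$

Let $z_t=(y_t,q_t)$, independent of $\eta$, be the stationary solution of the classical equations

$$
dy=\Pi C^{-1}q\,dt,\qquad dq=-[\gamma q+\nabla\tilde U(y)]\,dt+\sigma\,d\beta.\tag{14}
$$

Here $y$ lies in the range of $K$, $\beta$ is a standard Brownian motion, and $\sigma_i^2=2T_i/R_i$. We denote the stationary average by $\langle\cdot\rangle_{\rm cl}$ and the heat currents of this classical circuit by $\dot Q_i^{\rm cl}$. We also write $J_s=\partial y_s/\partial q_0$ at fixed noise.

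Consider fixed observables $A$ and $B$, each an affine function of $\Pi\phi$ plus a finite trigonometric sum in $\Pi\phi$. Appendix C proves that their correlations converge as $t_0\to-\infty$ and that, uniformly in $s\ge0$,

$$
\begin{aligned}
\langle A(s)\circ B(0)\rangle&=\mathbb E\big[A(y_s+\eta_s)B(y_0+\eta_0)\big]+O(\hbar^2),\\
\frac i\hbar\langle[A(s),B(0)]\rangle&=\mathbb E\big[\nabla A(y_s+\eta_s)^TJ_s\nabla B(y_0+\eta_0)\big]+O(\hbar^2).
\end{aligned}\tag{15}
$$

Appendix B supplies three classical estimates:

$$
\begin{gathered}
\mathbb E|y_s-y_0|^2\lesssim s,\qquad J_s=\Pi g(s)+O(s)\quad(s\le1),\\
\big|\mathbb E[\nabla A(y_s+\eta')^TJ_s\nabla B(y_0+\eta'')]\big|\lesssim1.
\end{gathered}\tag{16}
$$

The last is uniform in $s$ and in the constant vectors $\eta',\eta''$.

We now fix $i$. Take centered Gaussian vectors $\eta',\eta''$ whose $j$th components have variance $\lambda_j$ and mutual covariance $c_j\in[0,\lambda_j]$, with different $j$ independent. Define

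$$
F(y,y';c)=\mathbb E\big[I_i(y+\eta')I_i(y'+\eta'')\big],\qquad \Phi(c)=\langle F(y,y;c)\rangle_{\rm cl}.\tag{17}
$$

Gaussian integration by parts gives

$$
F_j:=\frac{\partial F}{\partial c_j}=\mathbb E\big[\partial_i\partial_jU(y+\eta')\,\partial_i\partial_jU(y'+\eta'')\big].
$$

Thus $F_j$ and its derivatives are bounded, and $\partial_j\Phi(0)=\langle(\partial_i\partial_j\tilde U)^2\rangle_{\rm cl}$.

Because $F_j$ is symmetric in $y$ and $y'$, it differs from $\frac12[F_j(y,y;c)+F_j(y',y';c)]$ by $O(|y-y'|^2)$. Stationarity and Eq. (16) then imply

$$
\mathbb E\,F_j(y_s,y_0;c)=\partial_j\Phi(c)+O(s).\tag{18}
$$

Let $S_i^{\rm cl}$ and $\rho_i^{\rm cl}$ be the expectations on the right of Eq. (15) with $\eta=0$ and $A=B=\partial_i\tilde U$. Then

$$
\langle\partial_i^2U\rangle=\langle\partial_i^2\tilde U\rangle_{\rm cl}+O(\hbar^2),\tag{19a}
$$

$$
S_i(s)=S_i^{\rm cl}(s)+\Phi(c(s))-\Phi(0)+O(\hbar^2),\tag{19b}
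$$

$$
\rho_i(s)=\rho_i^{\rm cl}(s)+O(\hbar^2+|c(s)|),\tag{19c}
$$

$$
\rho_i(s)=\sum_jg_j(s)\,\partial_j\Phi(c(s))+O(\hbar^2+s).\tag{19d}
$$

These follow from Eq. (15) as follows.

- For (19a), take $B=1$.
- For (19b), integrate Eq. (18) in the covariance from $0$ to $c(s)$. The error is $O(s|c(s)|)$, which is $O(\hbar^2)$ by Eq. (9).
- For (19c), the derivative with respect to the covariance is bounded by the last estimate in Eq. (16).
- For (19d), insert $J_s=\Pi g(s)+O(s)$ and use Eq. (18). For $s\ge1$ it suffices that both sides are bounded.

The classical current satisfies Eq. (10) with classical correlations and without the term $\dot c_i$ (Appendix A). We subtract it from the quantum formula, using (19c) in the term containing $e^{-\gamma_is}$ and (19d) in the term containing $\dot c_i$. All errors integrate to $O(\hbar^2)$, by Eq. (9) together with $\int_0^\infty\dot g_i=R_i$ and $\int_0^\infty|\dot c_i|=\lambda_i$. Integrating the term $\dot g_i[\Phi(c)-\Phi(0)]$ by parts, we obtain

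$$
\dot Q_i=\dot Q_i^{\rm cl}+\sum_j\int_0^\infty a_{ij}(s)\,\partial_j\Phi(c(s))\,ds+O(\hbar^2),\qquad a_{ij}=g_i\dot c_j-g_j\dot c_i.\tag{20}
$$

## IV. Evaluation in the overdamped regime

Each of the two terms of $a_{ij}$ has an integral that diverges logarithmically as the capacitances vanish. Appendix D shows that these singularities cancel, even in the presence of the nonlinear factor in Eq. (20). As a result, $\partial_j\Phi(c(s))$ may be replaced by $\partial_j\Phi(0)$ at a cost $O(\hbar^2)$.

The remaining integral is

$$
\int_0^\infty a_{ij}\,ds=\int_0^\infty(\dot g_jc_i-\dot g_ic_j)\,ds=R_iR_j\,\big[p_i*p_j*(b_i-b_j)\big](0).\tag{21}
$$

Partial fractions give $p_i*p_j=(\gamma_j^2p_i-\gamma_i^2p_j)/(\gamma_j^2-\gamma_i^2)$. Equation (8) therefore expresses Eq. (21) through

$$
\Psi_{ij}(T)=\frac{\gamma_j^2\,\psi\big(1+\frac{\hbar\gamma_i}{2\pi T}\big)-\gamma_i^2\,\psi\big(1+\frac{\hbar\gamma_j}{2\pi T}\big)}{\gamma_j^2-\gamma_i^2}.\tag{22}
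$$

For $\gamma_i=\gamma_j$ this means $\psi(1+x)-\frac x2\psi'(1+x)$, with $x=\hbar\gamma_i/2\pi T$. We arrive at our main result.

*For every potential (2) and all positive $R_i$ and $T_i$, there are constants $\delta,\Lambda>0$ such that, whenever Eq. (12) holds,*

$$
\big|\dot Q_i-\dot Q_i^{\rm cl}-\dot Q_i^{\rm q}\big|\le\Lambda\hbar^2,\tag{23}
$$

*where*

$$
\dot Q_i^{\rm q}=\frac\hbar\pi\sum_{j}R_iR_j\,\big\langle(\partial_i\partial_j\tilde U)^2\big\rangle_{\rm cl}\,\big[\Psi_{ij}(T_i)-\Psi_{ij}(T_j)\big].\tag{24}
$$

The summand is antisymmetric in $i$ and $j$, so the correction conserves energy. Since $b_i$ decreases with $T_i$, Eq. (21) shows that each summand has the sign of $T_j-T_i$ and thus opposes the flow from hot to cold.

The mean square has a simple interpretation. The correction is carried by fluctuations much faster than the classical flux. They see a linear network whose inverse inductance matrix is the instantaneous Hessian of $\tilde U$, and their transmission is quadratic in its off-diagonal entries.

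### Intermediate and high temperatures

For $T_i\ll\hbar/\tau$ the result can be written in terms of the Smoluchowski dynamics

$$
dy=\Pi R\,[-\nabla\tilde U(y)\,dt+\sigma\,d\beta],\tag{25}
$$

whose stationary average we denote by $\langle\cdot\rangle_0$. Appendix B shows that $\langle\cdot\rangle_{\rm cl}=\langle\cdot\rangle_0+O(\tau)$ for the functions needed here. Moreover, Eq. (16) and stationarity give $S_i^{\rm cl}(s)=S_i^{\rm cl}(0)+O(s)$ and $\rho_i^{\rm cl}=O(1)$.

In Eq. (21), the function $b_i-b_j$ has Lipschitz constant at most $\max(T_i,T_j)$ and equals $(\hbar/\pi)\log(T_j/T_i)$ at the origin. It is averaged over a probability density of width $O(\tau)$. Consequently,

$$
\dot Q_i=R_i\big\langle T_i\partial_i^2\tilde U-(\partial_i\tilde U)^2\big\rangle_0
+\frac\hbar\pi\sum_jR_iR_j\big\langle(\partial_i\partial_j\tilde U)^2\big\rangle_0\log\frac{T_j}{T_i}+O(\hbar^2+\tau).\tag{26}
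$$

The capacitances now enter only through the renormalization (13). This is a second quantum effect, and it is absent in linear circuits.

The circuit of Ref. [5] has $W=0$, $R_1=R_2=R$ and $|K_{12}|=M/(L^2-M^2)$. For it, the logarithmic term in $\dot Q_1$ becomes

$$
\frac\hbar\pi\,\frac{R^2M^2}{(L^2-M^2)^2}\log\frac{T_2}{T_1},
$$

which is the term found there, at infinite bath cutoff. The next term of that expansion is of order $\hbar^2$, like our remainder.

In the opposite range, where all the temperatures greatly exceed all the $\hbar\gamma_j$, we use $\psi(1+x)\simeq\psi(1)+\pi^2x/6$ and find

$$
\dot Q_i^{\rm q}\simeq\frac{\hbar^2}{12}\sum_jR_iR_j\frac{\gamma_i\gamma_j}{\gamma_i+\gamma_j}\big\langle(\partial_i\partial_j\tilde U)^2\big\rangle_{\rm cl}\Big(\frac1{T_i}-\frac1{T_j}\Big).\tag{27}
$$

These terms are of order $\hbar^2\gamma$, so they still dominate the remainder as $\tau\to0$.

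### An rf SQUID between two resistors

Join two nodes by an inductor $L$ in parallel with a junction. With $\varphi=\phi_1-\phi_2$ in units of the reduced flux quantum,

$$
U=\frac{\varphi^2}{2L}-E\cos(\varphi+\theta).
$$

Under Eq. (25), $\varphi$ is a one-dimensional diffusion with stationary density proportional to $e^{-\tilde U/T_*}$, where

$$
T_*=\frac{R_1T_1+R_2T_2}{R_1+R_2}.
$$

Using $\langle\tilde U'^2\rangle_0=T_*\langle\tilde U''\rangle_0$ in Eq. (26), we obtain

$$
\begin{aligned}
\dot Q_1={}&\frac{R_1R_2}{R_1+R_2}\Big[\frac1L+\tilde E\frac{Z_1}{Z_0}\Big](T_1-T_2)\\
&+\frac{\hbar R_1R_2}{\pi}\Big[\frac1{L^2}+\frac{2\tilde E}{L}\frac{Z_1}{Z_0}+\frac{\tilde E^2}{2}\Big(1+\frac{Z_2}{Z_0}\Big)\Big]\log\frac{T_2}{T_1}+O(\hbar^2+\tau).
\end{aligned}\tag{28}
$$

Here $\tilde E=Ee^{-(\lambda_1+\lambda_2)/2}$ and $Z_m/Z_0=\langle\cos m(\varphi+\theta)\rangle_0$. Expanding the periodic Boltzmann factor in modified Bessel functions $\mathcal I_n$ gives

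$$
Z_m=\sum_{n\in\mathbb Z}\mathcal I_{n-m}(\tilde E/T_*)\,e^{-n^2LT_*/2}\cos n\theta.
$$

The first line of Eq. (28) is the classical current through a linear inductor with $1/L_{\rm eff}=\langle\tilde U''\rangle_0$. Such an inductor would give $\langle\tilde U''\rangle_0^2$ in the second line, and would miss the variance of $\tilde U''$.

The discrepancy can be arbitrarily large. For $1/L\ll\tilde E\ll T_*$, the second bracket is close to $\tilde E^2/2$. The effective inductor gives approximately $(1/L+\tilde E^2/2T_*)^2$, which is much smaller.

## V. Conclusions

We have reduced the heat currents of an overdamped nonlinear quantum circuit to classical stationary averages, with a proved remainder of order $\hbar^2$. At this accuracy, quantum fluctuations renormalize the Josephson energies and add the pairwise term (24). The logarithmic correction of Ref. [5] therefore survives asymmetry, additional baths and strong nonlinearity. Its coefficient measures the fluctuations of the coupling as well as its mean. The same statements hold for Brownian particles with masses $C_i$ and mobilities $R_i$.

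We assumed Ohmic baths, a diagonal capacitance matrix, and thermal frequencies large compared with the flux relaxation rate. Low temperatures and finite bath cutoffs, which Ref. [5] treats for its linear circuit, are not covered. We have not estimated $\delta$ and $\Lambda$, which depend on the mixing time of the classical circuit and hence on the barrier heights.

## Appendix A: Exact expression for the heat currents

We first keep $t_0$ finite, with $W$ absent before $t_0$. Equation (3) gives $\dot\phi_i=v_i-\dot g_i*I_i$, where $v_i=\dot g_i*\xi_i$ and the convolutions are causal. The second term contributes $-\int_0^\infty\dot g_iS_i\,ds$ to Eq. (5).

By Eqs. (4) and (6), the symmetrized covariance of $v_i$ is $2R_iT_ip_i-\ddot c_i$. Its integral from $s$ to infinity is a continuous function $d_i(s)$ on the real line, and

$$
d_i(s)=R_iT_ie^{-\gamma_is}+\dot c_i(s)\quad(s\ge0),\qquad d_i(0)=R_iT_i.
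$$

Let $X$ be the mean of $v_i$ over $[t-\Delta,t]$. For any $\ell$ linear in the noise, Gaussianity gives

$$
\langle X\circ e^{i\ell}\rangle=i\langle X\circ\ell\rangle\langle e^{i\ell}\rangle.
$$

We apply this term by term to the Dyson series in $W$, which converges absolutely. It follows that $\langle X\circ I_i(t)\rangle$ is the derivative of $\langle I_i(t)\rangle$ at $\epsilon=0$ under the c-number shift $\xi_i\to\xi_i+\epsilon\langle X\circ\xi_i\rangle$.

Since $\xi_i=C_i\dot v_i+v_i/R_i$, this shift equals $\epsilon(C_i\ddot h+\dot h/R_i)$, with

$$
h(t')=\frac1\Delta\int_{t-\Delta}^td_i(t''-t')\,dt''.
$$

Write $\phi=\phi'+\epsilon h\mathbf e_i$, with $\mathbf e_i$ the $i$th unit vector. Then $\phi'$ obeys Eq. (3) with the original noise and the potential $U(\phi'+\epsilon h\mathbf e_i)=U+\epsilon hI_i+O(\epsilon^2)$. Kubo's formula gives

$$
\langle X\circ I_i(t)\rangle=h(t)\langle\partial_i^2U\rangle-\int_0^\infty h(t-s)\,\frac i\hbar\langle[I_i(t),I_i(t-s)]\rangle\,ds.
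$$

As $\Delta\to0$ we have $h(t-s)\to d_i(s)$.

The bounds (C3) below show that $\langle I_i^2\rangle$ is bounded uniformly in time. At fixed $\hbar$, the Cauchy–Schwarz inequality then bounds both two-time functions. Dominated convergence as $t_0\to-\infty$ gives Eq. (10).

The same argument applies to Eq. (14). There the noise is white, so $\dot c_i$ is absent, and the response to the force $-\epsilon h\nabla\partial_i\tilde U$ produces $\rho_i^{\rm cl}$.

## Appendix B: Estimates for the classical circuit

Let $\bar P_t$ be the Markov semigroup of Eq. (14). For $n=1$ or $2$ and fixed $r$, define

$$
\|f\|_r=\sum_{|\mu|\le r}\sup_z\frac{|\partial^\mu f(z)|}{(1+|z|)^n},\qquad [f]_r=\inf_{f_0\in\mathbb C}\|f-f_0\|_r.
$$

We use the same symbols for the induced operator norms. The letters $\kappa$ and $\alpha$ denote positive constants. All bounds are uniform for $|\tilde E_a|\le|E_a|$, and so include the linear circuit.

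**Moments.** The variable $x=y+\Pi Rq$ obeys

$$
dx=\Pi R\,[-\nabla\tilde U(y)\,dt+\sigma\,d\beta].\tag{B1}
$$

The function $V=x^TKx+|q|^2$ is comparable to $|z|^2$ and does not involve $C$. Along the noiseless linear flow,

$$
\dot V=-2(Kx)^TR(Kx)-2q^T\gamma q+O(|x||q|+|q|^2)\le-\kappa V
$$

for small $\tau$. That flow therefore decays exponentially, uniformly in $C$.

Since $\nabla\tilde W$ and $\sigma$ are bounded, Itô's formula gives, for each fixed $m$,

$$
\bar P_tV^m\le e^{-\kappa_mt}V^m+O(1).\tag{B2}
$$

The case $m=1/2$ follows from $m=1$ by Jensen's inequality. Duhamel's formula and Gronwall's inequality also bound each derivative of $z_t$ with respect to $z_0$. These bounds are deterministic and uniform in $C$ on bounded time intervals.

**Smoothing.** We use a Bismut formula of the kind developed in Ref. [16]. Let $(y',q')$ be the derivative of the path along a unit initial direction $e$, and set

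$$
\phi'(s)=y'(0)+C^{-1}\int_0^sq'\,dt'.
$$

Then $\Pi\phi'=y'$. The function $\phi'$ is bounded for $s\le1$, because $\phi'+Rq'$ has time derivative $-R\,\nabla^2\tilde U\,y'$.

For $t\le1$, choose a cutoff $\chi(s)$ equal to $1$ near $0$ and to $0$ near $t$, with $|\dot\chi|\lesssim t^{-1}$ and $|\ddot\chi|\lesssim t^{-2}$. The function $\chi\phi'$ solves the linearized Langevin equation with the adapted source

$$
w=\ddot\chi\,C\phi'+\dot\chi\,(2q'+R^{-1}\phi').
$$

Thus the initial variation has the same effect at time $t$ as the source $-w$. Girsanov's theorem gives

$$
\partial_e\bar P_tf=-\mathbb E\Big[f(z_t)\int_0^t\sigma^{-1}w\cdot d\beta\Big].
$$

In general $|w|\lesssim t^{-2}$. If $e$ is a charge direction, then $C\phi'=O(t)$ and $|w|\lesssim t^{-1}$. The derivatives of $w$ with respect to $z_0$ obey the same bounds. Differentiating the formula and using the Itô isometry and Eq. (B2), we find

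$$
\|\bar P_tf\|_{r+1}\lesssim t^{-3/2}\|f\|_r,\qquad \|\nabla_q\bar P_tf\|_r\lesssim t^{-1/2}\|f\|_r.\tag{B3}
$$

The bounds on the flow also give $\|\bar P_t\|_r\lesssim1$. By the semigroup property, all three estimates extend to any fixed time interval.

**Mixing.** Take $z$ and $z'$ in a fixed ball. To a path starting at $z$, add $\chi$ times the noiseless linear solution with initial data $z'-z$, taking $t=1$. The new path starts at $z'$ and has the same endpoint. It solves the Langevin equation with an additional bounded adapted force.

By Girsanov's theorem, the relative entropy $D$ of the two time-one laws is bounded. Their overlap is at least $e^{-D}/2$, by the Bretagnolle–Huber inequality.

We now use Harris' theorem in the following form [17]. Suppose that a Markov kernel satisfies $P\mathcal W\le\alpha_1\mathcal W+\alpha_2$ with $\mathcal W\ge0$ and $\alpha_1<1$. Suppose also that, on each sublevel set of $\mathcal W$, the overlap of any two transition laws is bounded below. Then $P$ has a unique invariant law, and its iterates converge geometrically in the norm $\sup|f|/(1+\mathcal W)$. The constants depend only on these data.

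We apply this with $\mathcal W=V^{n/2}$ and use Eq. (B3) on the last unit of time. The result is

$$
[\bar P_t]_r\lesssim e^{-\kappa t}.\tag{B4}
$$

**Proof of Eq. (16).** In the steady state, $\dot y=\Pi\,\dot g*(\sigma\dot\beta-\nabla\tilde U)$, and $\dot g_j$ has total mass $R_j$. Minkowski's inequality gives $\mathbb E|y_s-y_0|^2\lesssim s+s^2$. Together with the bounded variance, this proves the first estimate.

The second follows from

$$
J_s=\Pi g(s)-\int_0^s\Pi g(s-t)\,\nabla^2\tilde U(y_t)\,J_t\,dt.
$$

The expectation in the third equals $\langle\nabla B(\cdot+\eta'')\cdot\nabla_q\bar P_sA(\cdot+\eta')\rangle_{\rm cl}$, which is bounded by Eq. (B4).

**Vanishing capacitance.** The proof of Eq. (B4) also applies to Eq. (25), on setting $C=0$ and $q=0$. Let $\mathcal L_0$ be the generator of that equation, and let $f(y)$ satisfy $\|f\|_4\lesssim1$ with $n=2$. Integrating the semigroup gives a solution of $\mathcal L_0h=f-\langle f\rangle_0$ with $\|h\|_4\lesssim1$.

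Apply Itô's formula to $h(x)$ using Eq. (B1), take the stationary average, and expand in $x-y=\Pi Rq$. This gives

$$
\langle f\rangle_{\rm cl}-\langle f\rangle_0=\langle q\cdot m(y)\rangle_{\rm cl}+O\big(\langle|q|^2(1+|z|)^3\rangle_{\rm cl}\big),
$$

where $m$ and its gradient grow at most cubically. In the steady state,

$$
q_j(0)=\int_{-\infty}^0e^{\gamma_jt}\,[\sigma_j\,d\beta_j-\partial_j\tilde U\,dt].
$$

Every $L^p$ norm of $q$ is thus $O(\tau^{1/2})$, and the remainder above is $O(\tau)$.

In $\langle q_jm_j\rangle_{\rm cl}$, the drift and the noise before time $-1$ contribute $O(\tau)$. By Gaussian integration by parts, the remaining noise contributes

$$
\sigma_j^2\int_0^1e^{-\gamma_js}\,\mathbb E[\nabla m_j(y_s)^TJ_s\mathbf e_j]\,ds=O(\tau).
$$

Hence $\langle f\rangle_{\rm cl}=\langle f\rangle_0+O(\tau)$.

## Appendix C: Quantum correlation functions

**An exact representation.** Following the idea of Ref. [18], we split the symmetrized noise into white noise and a colored excess.

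Let $G$ be the retarded Green's function of the linear circuit, multiplied on the left by $\Pi$. Appendix B gives $|G(t)|\lesssim e^{-\kappa t}$. The stationary linear solution $\phi^0=G*\xi$ satisfies

$$
[k\cdot\phi^0(t),\,k'\cdot\phi^0(s)]=-i\hbar\,k^TG(t-s)k'
$$

for $t\ge s$ and $k,k'$ in the range of $K$.

Its symmetrized covariance is that of $y^0+\zeta$. Here $z^0=(y^0,q^0)$ is the stationary classical linear process, with law $\pi$ and semigroup $P_t^{\rm lin}$, and

$$
\zeta=\Pi\eta-GK*\eta
$$

is independent of it. By Eq. (9) and the bound on $G$, the covariance $\Sigma(t)$ of $\zeta$ satisfies

$$
\int|\Sigma(t)|\,dt\lesssim\hbar^2,\qquad \sup_t|\Sigma(t)-\Pi c(t)\Pi|\lesssim\hbar^2.\tag{C1}
$$

Consider $X=\exp\big(i\sum_mk_m\cdot\phi^0(t_m)\big)$ with all $t_m\ge t$. We associate with it the function

$$
f(z)=\mathbb E\Big[e^{i\sum_mk_m\cdot(y^0_{t_m}+\zeta_{t_m})}\,\Big|\,z^0_t=z,\ \zeta\Big].
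$$

Then $\langle X\rangle=\mathbb E_\zeta\,\pi(f)$, and moving $t$ backward applies $P^{\rm lin}$ to $f$. A shift $q\to q+q'$ multiplies $f$ by $\exp\big(i\sum_mk_m^TG(t_m-t)q'\big)$.

Let $B=e^{ik\cdot\phi^0(t)}$. By the Baker–Campbell–Hausdorff formula, $XB$ and $BX$ correspond respectively to

$$
f_\pm(z)=e^{ik\cdot(y+\zeta_t)}f(y,q\pm\hbar k/2).
$$

Therefore $X\circ B$ corresponds to $\mathcal S_Bf=(f_++f_-)/2$, and $\frac i\hbar[X,B]$ corresponds to $\mathcal R_Bf=\frac i\hbar(f_+-f_-)$. These rules extend to trigonometric sums by linearity, and to affine observables by differentiation in $k$.

Each commutator with $W$ in the Dyson series thus acts as $-\mathcal R_W$. This operator is the value at $u=1$ of the family of vertices

$$
\mathcal V_t^uf=-\sum_aE_ae^{-(1-u^2)k_a^T\lambda k_a/2}\sin\big(k_a\cdot(y+u\zeta_t)+\theta_a\big)\int_{-1/2}^{1/2}k_a\cdot\nabla_qf(y,q+\vartheta u\hbar k_a)\,d\vartheta.
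$$

For $0\le u\le1$, define the random propagators by

$$
P^u_{s,t}=P^{\rm lin}_{t-s}+\int_s^tP^{\rm lin}_{t'-s}\,\mathcal V^u_{t'}\,P^u_{t',t}\,dt'.
$$

The iteration converges by the second bound in Eq. (B3). Every vertex annihilates constants, and every propagator preserves them. At $u=0$ we recover $\bar P_{t-s}$. Summing the Dyson series gives, for $t_0\le0\le s$,

$$
\langle A(s)\circ B(0)\rangle=\mathbb E_\zeta\,\pi\big(P^1_{t_0,0}\,\mathcal S_B\,P^1_{0,s}A(\cdot+\zeta_s)\big).\tag{C2}
$$

The same expression with $\mathcal R_B$ gives $\frac i\hbar\langle[A(s),B(0)]\rangle$.

**Bounds uniform in time.** We claim that, for small $\delta$, for $1\le r\le5$, and for both weights,

$$
\big(\mathbb E[P^u_{s,t}]_r^8\big)^{1/8}\lesssim e^{-\kappa(t-s)},\qquad \big(\mathbb E\|P^u_{s,t}\|_r^8\big)^{1/8}\lesssim1.\tag{C3}
$$

The difference $\mathcal D_t=\mathcal V^u_t-\mathcal V^0_t$ satisfies both

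$$
\|\mathcal D_tf\|_r\lesssim\|\nabla_qf\|_r,\qquad \|\mathcal D_tf\|_r\lesssim(\delta+|\zeta_t|)\|f\|_{r+3}.\tag{C4}
$$

By Eq. (B4), we can fix $t_*$ with $[\bar P_{t_*}]_r\le1/8$. Consider Duhamel's formula

$$
P^u_{s,t}-\bar P_{t-s}=\int_s^tP^u_{s,t'}\,\mathcal D_{t'}\,\bar P_{t-t'}\,dt'.
$$

The first bound in Eq. (C4) and Eq. (B3) give the integrable kernel $(t-t')^{-1/2}$. Iteration shows that $\|P^u_{s,t}\|_r\lesssim1$ for $t-s\le t_*$, for every realization of $\zeta$.

Now split the integral at $t-t'=\epsilon$. Use the first bound in Eq. (C4) near $t$, and the second elsewhere. With $\Xi=\int_{t-t_*}^t|\zeta|^2dt'$, this gives

$$
\|P^u_{t-t_*,t}-\bar P_{t_*}\|_r\lesssim\epsilon^{1/2}+\epsilon^{-9/2}(\delta+\Xi^{1/2}).
$$

Choosing first $\epsilon$ and then $\delta$ small, we obtain

$$
[P^u_{t-t_*,t}]_r\le\tfrac14+O(\Xi^{1/2})\le\tfrac12e^{\alpha\Xi}.
$$

Multiplication over consecutive intervals yields

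$$
[P^u_{s,t}]_r\lesssim2^{-(t-s)/t_*}\exp\Big(\alpha\int_s^t|\zeta|^2dt'\Big).
$$

By Eqs. (C1) and (12), the covariance operator $\mathbf\Sigma$ of $\zeta$ on $[s,t]$ has norm $O(\hbar^2)$ and trace $O(\delta)(t-s)$. Hence

$$
\mathbb E\exp\Big(8\alpha\int_s^t|\zeta|^2dt'\Big)=\det(1-16\alpha\mathbf\Sigma)^{-1/2}\le e^{O(\delta)(t-s)}.
$$

For small $\delta$, this proves the first bound in Eq. (C3).

For the second, use $\|f\|_r\lesssim[f]_r+|\pi(f)|$ and the identity

$$
\pi(P^u_{s,t}f)=\pi(f)+\int_s^t\pi(\mathcal V^u_{t'}P^u_{t',t}f)\,dt'.
$$

The integrand is bounded by a constant times $[P^u_{t',t}f]_1$, which decays exponentially in the moments just estimated. This proves the second bound, and also the convergence of Eq. (C2) as $t_0\to-\infty$.

**Comparison with the classical dynamics.** We use the weight $n=1$ to the right of the operator representing $B$, and $n=2$ to its left. Products of random norms are estimated by Hölder's inequality and Eq. (C3).

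First replace $\mathcal S_B$ by multiplication with $B(y+\zeta_0)$, or $\mathcal R_B$ by $\nabla B(y+\zeta_0)\cdot\nabla_q$. Call the new operator $\mathcal B$. Since the shifts of $q$ are symmetric, the difference is $O(\hbar^2)$ with a loss of at most three derivatives. It remains to compare the values at $u=1$ and $u=0$ of

$$
Y(u)=\mathbb E_\zeta\,\pi\big(P^u_{t_0,0}\,\mathcal B\,P^u_{0,s}A(\cdot+\zeta_s)\big).
$$

Differentiation in $u$ inserts $\partial_u\mathcal V^u_t$ at a time $t\in(t_0,s)$, which is integrated over. Each junction gives three terms.

1. The derivative of the shift of $q$ is $O(\hbar^2)$ with a loss of three derivatives, because $\int_{-1/2}^{1/2}\vartheta\,d\vartheta=0$.
2. The derivative of the exponential multiplies the junction's vertex by $u\,k_a^T\lambda k_a$.
3. The derivative of the sine gives $k_a\cdot\zeta_t$ times a cosine.

In the third term we integrate $\zeta_t$ by parts in the Gaussian average. Its contraction with that same cosine multiplies the junction's vertex by $-u\,k_a^T\Sigma(0)k_a$. By Eq. (C1), this cancels the second term up to $O(\hbar^2)$.

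Contractions with $A$ and $\mathcal B$ carry the factors $\Sigma(t-s)$ and $\Sigma(t)$. A contraction with a propagator inserts a second, differentiated vertex at a time $t'$, with the factor $\Sigma(t-t')$. The integral of this factor over $t'$ is $O(\hbar^2)$.

Every resulting expression contains at most four propagators and loses at most four derivatives. The norms of the two observables are $O(1+|\zeta_0|)$ and $O(1+|\zeta_s|)$, so Eq. (C3) suffices.

Let $t_+$ be the time of the next observable after $t$, namely $0$ for $t<0$ and $s$ otherwise. Since the inserted vertices annihilate constants, all propagators between $t$ and $t_+$ can be estimated in the seminorm. Together they supply $e^{-\kappa(t_+-t)}$. Therefore

$$
|Y'(u)|\lesssim\int_{t_0}^s\Big[\hbar^2e^{-\kappa(t_+-t)}+|\Sigma(t)|+|\Sigma(t-s)|\Big]dt\lesssim\hbar^2,
$$

uniformly in $u$, $s$ and $t_0$.

As $t_0\to-\infty$, $Y(0)$ tends to the corresponding expectation in Eq. (15), with $\zeta$ in place of $\eta$. After averaging over the classical path, its second derivatives in $(\zeta_0,\zeta_s)$ grow at most linearly, uniformly in $s$, by Eqs. (B2) and (16). Interpolating between the two Gaussian covariances and using Eq. (C1) replaces $\zeta$ by $\Pi\eta$ at a cost $O(\hbar^2)$. This proves Eq. (15).

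## Appendix D: Cancellation of the short-time singularities

We must show that

$$
\int_0^\infty a_{ij}(s)\,\Delta_j(s)\,ds=O(\hbar^2),\qquad \Delta_j(s)=\partial_j\Phi(c(s))-\partial_j\Phi(0).\tag{D1}
$$

The second derivatives of $\Phi$ are bounded, so $|\Delta_j|\lesssim|c|$ and $|\dot\Delta_j|\lesssim|\dot c|$.

With $x=\hbar\omega/2T_l$, Eq. (6) reads

$$
\omega\,\hat c_l(\omega)=\hbar R_l\,\frac{\coth x-1/x}{1+\omega^2/\gamma_l^2}.
$$

For $\omega>0$, this is $\hbar R_l$ times a product of two monotone functions with values in $[0,1]$. It vanishes at both ends and has total variation at most $2\hbar R_l$. One integration by parts in its sine transform gives

$$
|\dot c_l(s)|\le\frac{2\hbar R_l}{\pi s}.\tag{D2}
$$

Since $0\le1/x-1/(e^x-1)\le1/2$ for $x>0$, the distribution $\dot b_l$ differs from $-(\hbar/\pi)\,{\rm p.v.}(1/t)$ by a function bounded by $T_l$. Equation (7) therefore gives

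$$
\dot c_l(s)=-\frac{\hbar R_l}{\pi}\gamma_lH(\gamma_ls)+O(1),\qquad H(x)=\int_0^\infty\frac{\sin\omega x}{1+\omega^2}\,d\omega.
$$

We have $|H|\le\pi/2$, and integrations by parts give $|H(x)|\le2/x$ and $H(x)=1/x+O(x^{-2})$. It follows that $a_{ij}=-(\hbar R_iR_j/\pi)\,\Omega+O(1)$, where

$$
\Omega(s)=(1-e^{-\gamma_is})\,\gamma_jH(\gamma_js)-(1-e^{-\gamma_js})\,\gamma_iH(\gamma_is).
$$

The $O(1)$ part contributes $O(\int|c|)=O(\hbar^2)$ to Eq. (D1).

If $\gamma_i=\gamma_j$, then $\Omega=0$ and we are done. Otherwise, by antisymmetry, we may estimate $\Omega$ assuming $\mu=\gamma_i/\gamma_j<1$. Both terms of $\Omega$ are $O(\gamma_i)$ for all $s$. For $\gamma_is\ge1$, both equal $1/s+O(1/(\gamma_is^2))$. Thus

$$
|\Omega(s)|\lesssim\frac{\gamma_i}{(1+\gamma_is)^2}.
$$

Moreover, $\Omega$ has zero integral. Its terms without exponentials give $-\log\mu$, because $H(x)\sim1/x$. The other two follow from $\int_0^\infty e^{-\mu x}H(x)\,dx=\log\mu/(\mu^2-1)$. Altogether,

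$$
\int_0^\infty\Omega\,ds=\log\mu\,\Big[-1-\frac1{\mu^2-1}+\frac{\mu^2}{\mu^2-1}\Big]=0.
$$

Consequently, $\big|\int_0^s\Omega\,dt\big|\lesssim\min\{\gamma_is,(\gamma_is)^{-1}\}$. Integrating by parts and using Eq. (D2), we find

$$
\hbar\,\Big|\int_0^\infty\Omega\,\Delta_j\,ds\Big|\lesssim\hbar^2\int_0^\infty\min\{\gamma_is,(\gamma_is)^{-1}\}\,\frac{ds}{s}=2\hbar^2.
$$

This proves Eq. (D1) for arbitrary ratios of the capacitances and completes the proof of Eqs. (23) and (24).
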